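\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Ward's Model at Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anand matched the analytic solutions of Ward's chiral model which decay and have null monodromy with holomorphic bundles on a compact surface. We remove all three hypotheses: arbitrary Cauchy data of finite energy correspond to holomorphic maps from two hemispheres to the loop Grassmannian, and the energy is a weighted area. We also show that a solution which does not radiate has null monodromy.
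\end{abstract}

\section{Introduction}

Ward's chiral model \cite{Wa} is a nonlinear wave equation in $2+1$ dimensions with a positive energy and a Lax pair. Its solitons are algebraic objects \cite{An1,An2,DT}. In this paper we extend their holomorphic description to every configuration of finite energy.

The equation, for $J\colon\R^3\to\SU(N)$, is
\begin{equation}\label{ward}
(J^{-1}J_t)_t-(J^{-1}J_x)_x-(J^{-1}J_y)_y+[J^{-1}J_y,J^{-1}J_t]=0 .
\end{equation}
Anand \cite{An1} considered analytic solutions with the boundary condition
\begin{equation}\label{bc}
J=I+J_1(\theta)/r+O(r^{-2}),\qquad J^{-1}dJ=O(r^{-2}),
\end{equation}
and with null monodromy along all lines of a space plane. He proved that they are in bijection with framed real holomorphic bundles on the cone $T\PP^1\cup\{\infty\}$ which are trivial on the real sections and on the fibres over the equator. He conjectured that all pure solitons arise in this way.

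We work with \emph{Cauchy data of finite energy}: pairs $J\colon\R^2\to\SU(N)$ and $V\colon\R^2\to\su(N)$, where $V$ stands for $J^{-1}J_t$, such that
\[
E=\tfrac12\int_{\R^2}\bigl(|V|^2+|J_x|^2+|J_y|^2\bigr)<\infty,\qquad |X|^2=\tr X^*X .
\]
Derivatives are weak, and $J$ need have no limit at infinity. We identify $J$ with $cJ$ for constant $c$. Put $A=V+J^{-1}J_y$, $B=J^{-1}J_x$ and
\begin{equation}\label{L}
L=\partial_y-\kappa\,\partial_x+q,\qquad \kappa=\tfrac12(\lambda-\lambda^{-1}),\quad q=\tfrac12(A+\lambda^{-1}B).
\end{equation}
For $\lambda=\tan(\theta/2)$, the operator $\sin\theta\,L$ is the one whose monodromy Anand considers, so our equator is $\R\cup\{\infty\}$. For real $\lambda\neq0$ let $T^Y_\lambda(x)\in\SU(N)$ be the transport by $L$ from $(x,0)$ to $(x-\kappa Y,Y)$. It exists for almost all $x$, and $M^Y_\lambda=T^Y_\lambda(T^{-Y}_\lambda)^{-1}$ is the monodromy across the strip $|y|<Y$. Write
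\[
[g]^2=\frac1{4\pi^2}\iint\frac{|g(x)-g(x')|^2}{(x-x')^2}\,dx\,dx' .
\]
The data have \emph{null monodromy} if $[M^Y_\lambda]\to0$ as $Y\to\infty$, locally in measure in $\lambda$. Under \eqref{bc} this is Anand's condition (\S\ref{equator}).

Split $H=L^2(\R;\C^N)=H_+\oplus H_-$ into positive and negative frequencies, and let
\[
\Gr=\{gH_+ : g\colon\R\to\SU(N),\ [g]<\infty\}.
\]
This is a subset of the Hilbert--Schmidt Grassmannian $\Gr(H)$ of \cite{PS}, from which it takes its notion of holomorphic map. If $f$ is such a map and $\Pi$ is the orthogonal projection onto $f(\lambda)$, the area density of $f$ is $\alpha_f=\|\partial_\lambda\Pi\|^2_{\HS}$. To the data we attach the \emph{Weyl map}: for $\lambda\notin\R$, $f(\lambda)$ is the space of values on the $x$--axis of the decaying solutions of $L\varphi=0$ on the half-plane $y\Im\lambda>0$.

The abelian case shows what to expect. For diagonal data and $\Im\lambda>0$ one finds $f(\lambda)=e^{j}H_+$, where $\hat\jmath(\xi)=\int_0^\infty e^{-i\kappa\xi y}\hat q(\xi,y)\,dy$ for $\xi<0$. So $f$ is a Laplace transform on each side of the equator, and its jump is a Radon transform. What follows is a nonlinear form of the theorems of Paley--Wiener and Plancherel.

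\begin{main}
The Weyl map is a bijection between
\begin{enumerate}
\item[\bf1)] Cauchy data of finite energy for \eqref{ward}; and
\item[\bf2)] holomorphic maps $f\colon\C\setminus\R\to\Gr$ with $\int|\Im(\lambda-\lambda^{-1})|\,\alpha_f\,d^2\lambda<\infty$, whose two nontangential limits at $\infty$ equal $H_+$, and whose two nontangential limits at $0$ exist and agree.
\end{enumerate}
Under this bijection:
\begin{enumerate}
\item[\rm(a)] $\displaystyle E=4\int_{\C\setminus\R}|\Im(\lambda-\lambda^{-1})|\,\alpha_f\,d^2\lambda$.
\item[\rm(b)] The boundary values $f(\lambda\pm i0)$ exist almost everywhere. They agree almost everywhere if and only if the data have null monodromy.
\item[\rm(c)] The data come from one of Anand's bundles if and only if $f$ extends holomorphically to $\PP^1$. This happens if and only if the monodromy is null and $\int\alpha_f<\infty$. For $N\ge2$ there are data with null monodromy and $\int\alpha_f=\infty$.
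\end{enumerate}
\end{main}

Call a $C^2$ solution on $\R^3$ of finite energy \emph{pure} if, for every $s$, its energy in the region $r>t-s$ tends to $0$ as $t\to+\infty$.

\begin{corollary}
Every pure solution has null monodromy. In particular, Anand's bundles give all pure analytic solutions satisfying \eqref{bc}.
\end{corollary}

\begin{remark}
A smooth solution is determined by its Cauchy data, so the theorem applies to all smooth solutions of finite energy. We do not study the time evolution of rough data, and we do not prove the converse of the Corollary.
\end{remark}

\subsection*{Earlier constructions}
Anand's solitons were made explicit in \cite{An2}, and Dai and Terng \cite{DT} constructed all solitons with rational extended solution. Dunajski and Plansangkate \cite{DP} expressed the energy of a soliton with a single pole as a weighted degree. Part (a) extends this to all data, in the spirit of the conjecture in \cite[\S2]{An1}. Inverse scattering for small data is due to Villarroel, Fokas--Ioannidou and Dai--Terng--Uhlenbeck \cite{Vi,FI,DTU}. Wu \cite{Wu} treats large, smooth, decaying data under conditions on the poles. Mason \cite{Ma} classified the smooth anti-self-dual fields on $S^2\times S^2$ by a bundle and a Hermitian metric on the real slice.

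We borrow the positive Riemann problem of \S\ref{RH} from these papers, and the passage between bundles and maps to the loop group from Atiyah \cite{At}. Our model for a half-space theorem with a Plancherel identity, proved by stripping layers, is the one-dimensional theory of Sylvester--Winebrenner \cite{SW} and Tsai \cite{Ts}.

\section{The Lax pair and the Grassmannian}

Equation \eqref{ward} says that $L$ commutes with
\begin{equation}\label{Lt}
\partial_t-\sigma\partial_x+\tfrac12(A-\lambda^{-1}B),\qquad \sigma=\tfrac12(\lambda+\lambda^{-1}).
\end{equation}
We use two symmetries of $L\varphi=0$. \emph{Reflection} changes the signs of $y$, $V$ and $\lambda$. It lets us work with $y>0$ and $\lambda$ in the upper half-plane $\C_+$. \emph{Inversion} replaces $(J,V,\varphi,\lambda)$ by $(J^{-1},JVJ^{-1},J\varphi,-1/\lambda)$. If $A^\iota,B^\iota$ are the inverted coefficients, then
\begin{equation}\label{four}
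|A|^2+|B|^2+|A^\iota|^2+|B^\iota|^2=2\bigl(|V|^2+|J_x|^2+|J_y|^2\bigr).
\end{equation}

Let $\Pi_\pm$ project onto $H_\pm$, and let $P=-i\partial_x$. The distance on $\Gr$ is the Hilbert--Schmidt distance between projections. If $\Pi$ projects onto $gH_+$, then $\Pi-\Pi_+$ has kernel
\begin{equation}\label{kernel}
\frac{i}{2\pi}\,\frac{g(x)g(x')^{-1}-I}{x-x'} ,
\end{equation}
so $\dist(g_1H_+,g_2H_+)=[g_2^{-1}g_1]$. We need three more facts.
\begin{itemize}
\item[(G1)] If $g_1,g_2$ are $\SU(N)$--valued and $g_1H_+\subset g_2H_+$, then $g_2^{-1}g_1$ is inner with determinant $1$, hence constant.
\item[(G2)] If $[g_n]$ is bounded, a subsequence of $g_n$ converges almost everywhere, and its projections converge strongly. So $\Gr$ is closed under bounded strong limits.
\item[(G3)] Put $z=(x-i)/(x+i)$ and identify $H$ with $L^2(S^1;\C^N)$. Loops polynomial in $z^{\pm1}$ give a dense subset of $\Gr$, because smooth loops are dense in $H^{1/2}(S^1;\SU(N))$ \cite{BN} and polynomial loops are dense in the smooth ones \cite[\S3.5]{PS}.
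\end{itemize}

Suppose $g$ is a smooth loop and $gH_+$ is the graph of $Z\colon H_+\to H_-$. Computing $-\tr((\Pi-\Pi_+)P)$ from \eqref{kernel}, and again in block form, gives
\begin{equation}\label{loop}
\frac{\|g_x\|^2}{4\pi}=\tr|P|\Bigl(\frac{Z^*Z}{1+Z^*Z}+\frac{ZZ^*}{1+ZZ^*}\Bigr).
\end{equation}
Let $X$ be an $\su(N)$--valued function of $x$. In frequency variables $\xi>0>\xi'$, the block $\Pi_+X\Pi_-$ has kernel $\hat X(\xi-\xi')/2\pi$. Cauchy--Schwarz, with weight $\xi-\xi'$ and with no weight, gives
\begin{equation}\label{CS}
|\tr ZX|\le\frac{(1+\|Z\|^2)^{1/2}}{4\pi}\|X\|\,\|g_x\|,\qquad |\tr ZX|\le[X]\,\|Z\|_{\HS}.
\end{equation}
Throughout, $\beta=\Im(-1/\lambda)/4\pi$.

\begin{lemma}\label{diss}
Let $A,B$ be smooth and $\su(N)$--valued on $\R\times[0,Y]$, and zero for large $|x|$. Let $\Psi$ be an $\SL_N$--valued solution of $L\Psi=0$, smooth on $(\R\cup\{\infty\})\times[0,Y]$ and holomorphic for $\lambda$ in an open subset of $\C_+$. Write $f_y(\lambda)=\Psi H_+=gH_+$ with $g$ unitary, and put
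\[
\rho(y,\lambda)=\frac1{4\pi}\Bigl(\Im\lambda\,\|g_x\|^2+\Im(-1/\lambda)\,\|g_xg^{-1}+B\|^2\Bigr),
\]
with norms in $L^2(dx)$. Then $\partial_y\alpha_{f_y}=\partial_\lambda\partial_{\bar\lambda}\rho$. Wherever $f_y$ is the graph of $Z\colon H_+\to H_-$,
\begin{equation}\label{riccati}
\partial_y\log\det(1+Z^*Z)=\rho-\beta\|B\|^2+2\Re\tr(Zq).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal D=\kappa\partial_x-q$. Locally $f_y$ is the graph of a smoothing operator $Z$ over some fixed $g_0H_+$, with $g_0$ smooth. Let $\Pi_0$ project onto $g_0H_+$ and put $\Gamma=1+Z$. Since $L(\Psi c)=-\kappa\Psi c_x$ for $c=c(x)$, the operator $L$ preserves smooth sections of $f_y$. Hence $\partial_y\Gamma=\mathcal D\Gamma-\Gamma\Pi_0\mathcal D\Gamma$. Write $(\Gamma^*\Gamma)^{-1}\Gamma^*=\Pi_0+Q$. Then $Q$ is smoothing and $\Gamma Q=\Pi-\Gamma\Pi_0$, so
\[
\partial_y\log\det\Gamma^*\Gamma=2\Re\tr(Q\mathcal D\Gamma)=2\Re\tr\bigl((\Pi-\Pi_0)\mathcal D\bigr)-2\Re\tr(Z\Pi_0\mathcal D).
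\]
Now
\begin{equation}\label{herm}
\mathcal D+\mathcal D^*=-\Im\lambda\,P-\Im(-1/\lambda)(P-iB).
\end{equation}
By \eqref{kernel}, $\tr((\Pi-\Pi_+)P)=-\|g_x\|^2/4\pi$ and $\tr((\Pi-\Pi_+)iB)=\langle g_xg^{-1},B\rangle/2\pi$. Thus $2\Re\tr((\Pi-\Pi_+)\mathcal D)=\rho-\beta\|B\|^2$. Taking $\Pi_0=\Pi_+$ gives \eqref{riccati}. For general $\Pi_0$, all terms other than $\rho$ are harmonic in $\lambda$, and $\alpha_{f_y}=\partial_\lambda\partial_{\bar\lambda}\log\det\Gamma^*\Gamma$.
\end{proof}

\section{The holomorphic map}

\subsection{Off the equator}
Here $A,B$ are arbitrary $\su(N)$--valued $L^2$ functions on $y>0$, and $\lambda\in\C_+$. In the coordinate $\omega=x+\kappa y$, which ranges over the upper half-plane, $L=-2i\Im\kappa\,\partial_{\bar\omega}+q$. Put
\[
a=\|A\|+\|B\|/|\lambda|,\qquad \varepsilon=a^2/\Im\kappa .
\]
By a \emph{decaying} function we mean $\varphi\in L^4$ which is bounded and continuous as a map from $y\ge0$ to $H$. Let $K$ be convolution with $i/(2\pi\omega)$, the fundamental solution of $\partial_y-\kappa\partial_x$. The Hardy--Littlewood--Sobolev inequality shows that $K\colon L^{4/3}\to L^4$ is bounded. By a $TT^*$ argument, so is $F\mapsto F(\omega)$ from $H_+$ to $L^4$. By duality $Kh$ is decaying, and its value at $y=0$ lies in $H_-$. So the decaying solutions of $L\varphi=0$ with $\Pi_+\varphi(\cdot,0)=F$ are the $L^4$ solutions of
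\begin{equation}\label{int}
\varphi+K(q\varphi)=F(\omega).
\end{equation}
They lie in $W^{1,4/3}_{\rm loc}$, so the product rule applies to them.

The operator $Kq$ is compact on $L^4$, holomorphic in $\lambda$, and of norm $O(\varepsilon^{1/2})$. By the analytic Fredholm theorem, \eqref{int} has a unique solution $\varphi=S(\lambda)F$ for $\lambda$ outside a discrete set. The values at $y=0$ form the graph of a meromorphic operator $Z(\lambda)\colon H_+\to H_-$. For a small absolute constant $\varepsilon_0$, the Neumann series gives
\begin{equation}\label{small}
\|Z\|\le C\varepsilon^{1/2},\qquad \sup_y\|(SF)(\cdot,y)\|\le C\|F\|\qquad\text{if }\varepsilon\le\varepsilon_0 .
\end{equation}

\begin{proposition}\label{direct}
The graph of $Z$ extends to a holomorphic map $f\colon\C_+\to\Gr$, and
\begin{equation}\label{ineq}
\int_{\C_+}\Im\lambda\;\alpha_f\,d^2\lambda\le\tfrac1{16}\bigl(\|A\|^2+\|B\|^2\bigr).
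\end{equation}
There are a holomorphic function $D\not\equiv0$ on $\C_+$ and an absolute integer $\nu$ with
\begin{equation}\label{D}
|D|^2\det(1+Z^*Z)\le1,\qquad |D|^\nu\sup_y\|(SF)(\cdot,y)\|\le\|F\| .
\end{equation}
If $\varepsilon\le\varepsilon_0$, then for any $\su(N)$--valued $A_0,B_0$,
\begin{align}
-\log|D|^2&\le\beta\|B\|^2+C\varepsilon,\label{D1}\\
-\log|D|^2&\le\beta\|B\|^2+C_\lambda a\Bigl(\|A-A_0\|+\|B-B_0\|+\int_0^\infty\bigl([A_0]+[B_0]\bigr)dy\Bigr).\label{D2}
\end{align}
\end{proposition}

\begin{proof}
First let $A,B\in C_c^\infty(\{y>0\})$, and fix $\lambda_0$. Then $L$ defines a holomorphic $\SL_N$--bundle on the $\omega$--sphere, which is trivial on a disc containing the closed upper half-plane. Extend a trivialisation smoothly over the sphere, and add to $q$ a term supported in $y<0$ so that the extension is a global solution. By Liouville's theorem, $1+Kq$ on the whole plane is then invertible at $\lambda_0$, and hence nearby. Solving $\Psi+K(q\Psi)=I$ gives frames as in Lemma \ref{diss}, with $\Psi^{\pm1}$ bounded. The decaying solutions are $\Psi c(\omega)$ with $c\in H_+$. So $f=f_0$ is holomorphic everywhere, and $f_y=H_+$ for large $y$.

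Put $U=\int_0^\infty\rho\,dy\ge0$. By the lemma, $-\partial_\lambda\partial_{\bar\lambda}U=\alpha_f$. Therefore
\[
w=U+\log\det(1+Z^*Z)
\]
is harmonic away from the poles of $Z$. Near a pole, $\det(1+Z^*Z)$ is a smooth positive function divided by $|\tau|^2$, where $\tau$ is the holomorphic Pl\"ucker coordinate of $f$ belonging to $H_+$ \cite[\S7.5]{PS}. So $e^{-w}=|D|^2$ with $D$ holomorphic. This gives the first half of \eqref{D}.

For the second half, write a solution as $\varphi=g\varphi_+$ with $\varphi_+(\cdot,y)\in H_+$. The inequality $\|\varphi_+\|_{L^4}^2\le C\|\varphi_+\|\,\|P^{1/2}\varphi_+\|$ gives
\[
\langle(P-iB)\varphi,\varphi\rangle\ge\|P^{1/2}\varphi_+\|^2-\|g_xg^{-1}+B\|\,\|\varphi_+\|^2_{L^4}\ge-C\|g_xg^{-1}+B\|^2\|\varphi\|^2,
\]
and the same holds with $B$ replaced by $0$. By \eqref{herm}, $\partial_y\log\|\varphi\|^2\le\nu\rho$ for an absolute integer $\nu\ge1$. Hence $\|\varphi(\cdot,y)\|^2\le e^{\nu U}(1+\|Z\|^2)\|F\|^2\le e^{\nu w}\|F\|^2$.

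Now let $\varepsilon\le\varepsilon_0$. By \eqref{small}, each $f_y$ is a graph with $\|Z_y\|^2\le C\varepsilon$. Integrating \eqref{riccati},
\begin{equation}\label{integrated}
\log\det(1+Z_y^*Z_y)+\int_y^\infty\bigl(\rho-\beta\|B\|^2\bigr)=-2\Re\int_y^\infty\tr(Zq).
\end{equation}
Let $u$ be the $L^2$ norm of $g_x$ on $y>0$. By \eqref{CS}, the right side is at most $(1+C\varepsilon)au/4\pi$. Also
\[
2\pi\bigl(\rho-\beta\|B\|^2\bigr)\ge\Im\kappa\,\|g_x\|^2-\|B\|\,\|g_x\|/|\lambda| .
\]
Using \eqref{integrated} at $y=0$, and then at general $y$, we obtain
\[
u\le\frac{(1+C\varepsilon)a+2\|B\|/|\lambda|}{2\Im\kappa},\qquad w\le\beta\|B\|^2+\frac{(1+C\varepsilon)au}{4\pi},\qquad\|Z_y\|_{\HS}^2\le C\varepsilon .
\]
This proves \eqref{D1}. For \eqref{D2}, apply the first inequality of \eqref{CS} to $A-A_0$ and $B-B_0$, and the second to $A_0$ and $B_0$.

At $\lambda=iR$, with $R\to\infty$, these bounds give $4\pi R\,U\le\|A\|^2+\|B\|^2+o(1)$. A nonnegative superharmonic function dominates its Green potential, so
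\begin{equation}\label{green}
U(\lambda)\ge\frac2\pi\int_{\C_+}\log\Bigl|\frac{\lambda-\bar\mu}{\lambda-\mu}\Bigr|\,\alpha_f(\mu)\,d^2\mu .
\end{equation}
At $\lambda=iR$, the logarithm multiplied by $R$ tends to $2\Im\mu$. Fatou's lemma gives \eqref{ineq}.

For general $A,B$, take approximations in $C_c^\infty$ of no larger norm. Off a discrete set, $S_n\to S$ and $Z_n\to Z$ locally uniformly in norm. A subsequence of the $D_n$ converges to some $D$, and $D\not\equiv0$ by \eqref{D1}. All the inequalities pass to the limit. Off the zeros of $D$ the $Z_n$ are locally bounded in Hilbert--Schmidt norm. So $Z$ is holomorphic in that norm, and its graph lies in $\Gr$ by (G2).

It remains to cross the discrete exceptional set. The vector of all minors of $Z$ has squared norm $\det(1+Z^*Z)$. Its product with $D$ is therefore bounded, and extends holomorphically. At an exceptional point $\mu$, divide it by a power of $\lambda-\mu$ so that some Pl\"ucker coordinate is nonzero. In the corresponding chart of $\Gr(H)$ the map $f$ is holomorphic at $\mu$.
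\end{proof}

By \eqref{D} and \eqref{D1}, $f(\lambda)\to H_+$ as $\Im\lambda\to\infty$. If $A,B$ come from Cauchy data, the inverted data have Weyl map $J(\cdot,0)f(-1/\lambda)$. Hence $f$ has the nontangential limit $J(\cdot,0)^{-1}H_+$ at $0$. Adding \eqref{ineq} to its inverted form and using \eqref{four},
\begin{equation}\label{half}
4\,\mathcal A(f)\le E(y>0),\qquad\text{where }\ \mathcal A(f)=\int_{\C_+}\Im(\lambda-\lambda^{-1})\,\alpha_f\,d^2\lambda .
\end{equation}
Together with reflection, this shows that the Weyl map sends the set 1) into the set 2).

\subsection{Boundary values and monodromy}\label{equator}
By \eqref{D}, $DZ$ is a bounded holomorphic function with values in a Hilbert space. So $f(\lambda+i0)\in\Gr$ exists almost everywhere. We have $\dist(f,H_+)^2\le2\log\det(1+Z^*Z)$, and $-\log|D|$ is superharmonic. Hence \eqref{D1} at $\lambda=i$ gives
\begin{equation}\label{tail}
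\int_\R\dist\bigl(f(\lambda+i0),H_+\bigr)^2\frac{d\lambda}{1+\lambda^2}\le C\bigl(\|A\|^2+\|B\|^2\bigr)
\end{equation}
whenever $\|A\|+\|B\|$ is small.

Let $\varphi=SF$. Then $D^\nu\varphi$ is bounded and holomorphic with values in $L^2(0<y<Y)$, and so are its restrictions to the two edges of this strip. For almost every real $\lambda$ the boundary values exist and solve $L\varphi=0$ weakly, with the same edge values. For real $\kappa$ this is a family of ordinary differential equations, so
\begin{equation}\label{transport}
\varphi(x-\kappa Y,Y)=T^Y_\lambda(x)\,\varphi(x,0).
\end{equation}
Let $f_Y$ be the Weyl map of the half-plane $y>Y$, and let $F$ run through a countable dense set. Then \eqref{transport} shows that $T^Y_\lambda f(\lambda+i0)$ is contained in a translate of $f_Y(\lambda+i0)$. By (G1) they are equal, so
\begin{equation}\label{limit}
\dist\bigl(f(\lambda+i0),(T^Y_\lambda)^{-1}H_+\bigr)=\dist\bigl(f_Y(\lambda+i0),H_+\bigr).
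\end{equation}
By \eqref{tail} this tends to $0$ in measure as $Y\to\infty$. With the reflected statement, we find
\[
[M^Y_\lambda]\longrightarrow\dist\bigl(f(\lambda+i0),f(\lambda-i0)\bigr)\quad\text{in measure}.
\]
This proves (b).

Under \eqref{bc} the limits $T^{\pm\infty}_\lambda$ exist, and $f(\lambda\pm i0)=(T^{\pm\infty}_\lambda)^{-1}H_+$. Our condition then says that $M^\infty_\lambda(x)$ is independent of $x$ for almost all $\lambda$. Since $M^\infty$ depends continuously on the line and tends to $I$ as $x\to\infty$, this means $M^\infty=I$, which is Anand's condition.

\subsection{The map determines the data}
The obstacle to uniqueness is that a solution might acquire a denominator in $\lambda$, possibly a singular inner function, on leaving the $x$--axis. We exclude this by cutting the plane into thin layers. Let $N^+$ be the Smirnov class of $\C_+$.

Suppose $\Phi(\lambda)$ takes values in $L^p(\R)$, with $p=1$ or $2$, and that $b\Phi$ is bounded and holomorphic for some nonzero scalar $b\in H^\infty$. By Fubini's theorem, $b\Phi(x,\cdot)$ lies in the Hardy space $H^p$ of the disc for almost all $x$. Say that a nonzero $\chi\in H^\infty$ \emph{clears} $\Phi$ if $\chi\Phi(x,\cdot)\in N^+$ for almost all $x$. This means that $\chi b\Phi$ is divisible by the inner factor of $b$, which is the vanishing of countably many boundary moments, each an element of $L^p(\R)$. So $\chi$ clears $\Phi$ if and only if $\chi\,\ell(\Phi)\in N^+$ for all $\ell$ in some separating family of functionals on $L^p$.

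\begin{proposition}\label{strip}
Consider Cauchy data of finite energy on $y>0$. Let $F\in H_+$ satisfy $Z(\lambda)F=0$ for all $\lambda$, and put $\varphi=SF$. Then $1$ clears $\varphi(\cdot,Y)$ for every $Y>0$.
\end{proposition}

\begin{proof}
Cut $[0,Y]$ into layers $[y_j,y_{j+1}]$ of width $\delta$. On $y>y_j$, consider the coefficients equal to $(A,B)$ in the $j$th layer and to zero above it. Let $S_j,D_j$ be given by Proposition \ref{direct}. Let $S_j^\vee,D_j^\vee$ belong to the complex conjugate coefficients, for which $q$ becomes $-q^T$. Put $m=(x+\kappa(y-y_j)+i)^{-1}$ and
\[
\Phi_j=S_j\bigl((x+i)^{-1}I\bigr),\qquad \Phi_j^\vee=S_j^\vee\bigl((x+i)^{-1}I\bigr).
\]
Then
\begin{equation}\label{dual}
\Phi_j(\Phi_j^\vee)^T=m^2I .
\end{equation}
Indeed, for smooth coefficients of compact support, Birkhoff factorisation normalises the frame $\Psi$ so that $\Psi(\cdot,y_j)^{\pm1}$ extend to the lower half $x$--plane with value $I$ at $-i$. Then $\Phi_j=m\Psi$ and $\Phi_j^\vee=m(\Psi^{-1})^T$. The general case follows by approximation.

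Suppose $\chi$ clears $\varphi(\cdot,y_j)$, and put $c=(\Phi_j^\vee)^T\varphi$. By \eqref{D}, $(DD_j^\vee)^\nu c$ is bounded and holomorphic with values in $L^1(dx)$, and $\chi(D_j^\vee)^\nu$ clears $c(\cdot,y_j)$. In the layer $(\partial_y-\kappa\partial_x)c=0$, so
\[
\hat c(\xi,y_{j+1})=e^{i\kappa\xi\delta}\,\hat c(\xi,y_j).
\]
The inner function $e^{i\kappa}$ has singular measure concentrated at $\lambda=0$ and $\lambda=\infty$. The denominators of all the $\hat c(\xi,y_{j+1})$ divide the one function $(DD_j^\vee)^\nu$, so their masses at these two points are bounded in $\xi$. Hence $e^{i\tau\kappa}\chi(D_j^\vee)^\nu$ clears $c(\cdot,y_{j+1})$ for some $\tau\ge0$. By \eqref{dual}, $\varphi=m^{-2}\Phi_jc$, and $m^{-1}$ is outer in $\lambda$. So $e^{i\tau\kappa}\chi(D_jD_j^\vee)^\nu$ clears $\varphi(\cdot,y_{j+1})$. Since $\varphi(\cdot,0)=F$, induction shows that $e^{i\tau\kappa}\prod_j(D_jD_j^\vee)^\nu$ clears $\varphi(\cdot,Y)$ for some $\tau$.

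Fix $\lambda$, and take $A_0,B_0\in C_c^\infty$. For small $\delta$ every layer has $\varepsilon\le\varepsilon_0$. Apply \eqref{D2} to each layer, with $A_0,B_0$ cut off to that layer, and sum using Cauchy--Schwarz:
\[
-\sum_j\log|D_j|^2\le\beta\|B\|^2+C_\lambda a\bigl(\|A-A_0\|+\|B-B_0\|+C(A_0,B_0)\sqrt{\delta Y}\bigr).
\]
Let $\delta\to0$, and then $(A_0,B_0)\to(A,B)$. The upper limit of the left side is at most $\beta\|B\|^2$. The same holds for the $D_j^\vee$.

Now let $\ell$ be a functional on $H$. Let $\chi_\ell$ be the inner denominator of $\ell(\varphi(\cdot,Y))$ with its singular factors at $0$ and $\infty$ removed. It divides $\prod_j(D_jD_j^\vee)^\nu$ for every $\delta$, so $-\log|\chi_\ell|\le C\Im(-1/\lambda)$ on $\C_+$. Thus $\chi_\ell$ has no zeros and no singular mass away from $0$, and it is constant.

Finally, $\|\varphi(\cdot,Y)\|$ is bounded at $\lambda=iR$ as $R\to\infty$, by \eqref{small}. It is also bounded at $\lambda=i/R$, by \eqref{small} applied to the solution $J\varphi$ for the inverted data. For a function $k$ of bounded type, $\limsup R^{-1}\log|k(iR)|$ is the exponent $\tau$ of the factor $e^{-i\tau\lambda}$ in its canonical factorisation \cite[Theorem 10]{dB}. So there is no denominator at $\infty$, and likewise none at $0$.
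\end{proof}

Suppose two sets of data $(J,V)$ and $(J',V')$ on $y>0$ have the same Weyl map. The action $X\mapsto JXJ'^{-1}$ on matrices gives data of finite energy for $\SU(N^2)$, with coefficient $X\mapsto qX-Xq'$. If $f(\lambda)=gH_+$ and $f'(\lambda)=g'H_+$, the Weyl space of these data consists of the $gXg'^{-1}$ with $X$ of positive frequency. For smooth coefficients of compact support this follows from the frame $X\mapsto\Psi X\Psi'^{-1}$. In general it follows, off a discrete set, by approximation and (G2).

Here $g=g'$, so $F=(x+i)^{-1}I$ lies in all these Weyl spaces, and Proposition \ref{strip} applies to it. For real $\lambda$ put
\[
G(x,y,\lambda)=T^y_\lambda(\omega)\,T'^{\,y}_\lambda(\omega)^{-1}.
\]
By \eqref{transport}, $G$ is the boundary value of $(\omega+i)SF$. For almost all $(x,y)$ it is therefore a unitary function of $\lambda$ in $N^+$, hence in $H^\infty$. Exchanging the two sets of data shows that $G^*\in H^\infty$ too. So $G$ is independent of $\lambda$.

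Comparing powers of $\lambda$ in $G_y-\kappa G_x+qG-Gq'=0$ now gives
\[
G_x=0,\qquad BG=GB',\qquad 2G_y=GA'-AG .
\]
Thus $G_y$ is independent of $x$ and square integrable on the half-plane, so it vanishes. The initial condition for the transport gives $G=I$, whence $A=A'$ and $B=B'$. Then $J'=c(y)J$, and $c_y=0$ by the same argument. So $V=V'$.

Applying this to both half-planes and matching the two constants along the $x$--axis proves that the Weyl map is injective.

\section{Inverse construction}

Let $f\colon\C_+\to\Gr$ be holomorphic, with $\mathcal A(f)<\infty$ and nontangential limit $H_+$ at $\infty$. We construct data on $y>0$ with Weyl map $f$ and energy at most $4\mathcal A(f)$.

\subsection{A positive Riemann problem}\label{RH}
Let $h(\lambda,x)$ be smooth, positive Hermitian, of determinant $1$, and equal to $I$ outside a compact subset of $(\R\setminus0)\times\R$. A smooth positive matrix function on a circle has a canonical factorisation, depending smoothly on parameters \cite{CG}. So we can write
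\[
h(\lambda,x+\kappa y)=\Psi^*\Psi\qquad(\lambda\in\R),
\]
where $\Psi^{\pm1}$ are holomorphic in $\C_+$ and smooth up to the boundary, and $\Psi=I$ at $\lambda=\infty$. Then $\det\Psi=1$, and $\Psi^{\pm1}$ are uniformly bounded by the maximum principle. For bounded $y$, we have $\Psi=I$ when $|x|$ is large. Near $\lambda=0$ and $\lambda=\infty$, $\Psi$ is unitary on the equator, and so continues holomorphically.

The matrix $(\Psi_y-\kappa\Psi_x)\Psi^{-1}$ is skew-Hermitian for real $\lambda$. It is bounded at $\infty$ and has at most a simple pole at $0$. By Schwarz reflection it equals $-\frac12(A+B/\lambda)$ for some $\su(N)$--valued $A,B$. The residue at $0$ gives $B=J^{-1}J_x$ with $J=\Psi|_{\lambda=0}^{-1}$. Put $V=A-J^{-1}J_y$. The expansion $\Psi=I+\Psi_1/\lambda+\cdots$ shows that $\Psi_1$ is skew-Hermitian and $\partial_x\Psi_1=A$.

Apply Lemma \ref{diss} on $0\le y\le Y$, and put $U=\int_0^Y\rho\,dy$. Since $g_x=O(1/|\lambda|)$ at $\infty$ and $g_xg^{-1}+B=O(|\lambda|)$ at $0$, the function $U$ is continuous on the closed hemisphere and vanishes on its boundary. Also $-\partial_\lambda\partial_{\bar\lambda}U\le\alpha_{f_0}$. So \eqref{green} holds for $f_0$ with the inequality reversed. In a disc coordinate $\alpha_{f_0}$ is bounded, so its potential is $C^1$ up to the boundary, and
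\[
\limsup_{R\to\infty}R\,U(iR)\le\frac4\pi\int_{\C_+}\Im\mu\;\alpha_{f_0}\,d^2\mu .
\]
On the other hand $Z=\Pi_-\Psi_1\Pi_+/\lambda+O(\lambda^{-2})$, so \eqref{loop} gives $R^2\|g_x\|^2\to\|A\|^2$ on each line. Hence $4\pi R\,U(iR)$ tends to $\|A\|^2+\|B\|^2$, the norms being taken on the strip.

The inverted data arise in the same way from $h(-1/\lambda,x)$. Adding the two estimates, using \eqref{four}, and letting $Y\to\infty$, we get
\begin{equation}\label{reverse}
E(y>0)\le4\mathcal A(f_0).
\end{equation}
Since $\Psi^{\pm1}$ are bounded, $f_0=\Psi(\cdot,0,\lambda)H_+$ is the Weyl map of these data. Call such maps \emph{regular}.

\subsection{Approximation}
\begin{lemma}
There are regular maps $f_n$ with $\limsup\mathcal A(f_n)\le\mathcal A(f)$ whose projections converge strongly to those of $f$ at each $\lambda$.
\end{lemma}

\begin{proof}
Use the coordinate $\zeta=(\lambda-i)/(\lambda+i)$. The weight in $\mathcal A$ becomes $p(\zeta)+p(-\zeta)$, where $p=(1-|\zeta|^2)/|1-\zeta|^2$. We make three successive approximations; the lemma follows by a diagonal argument.

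\emph{Dilation.} The weighted area of $\zeta\mapsto f(s\zeta)$ is the integral of $(p(\zeta/s)+p(-\zeta/s))\alpha_f$ over $|\zeta|<|s|$. Average over the disc $|s-(1-2\delta)|<\delta$. If $|\zeta-1|\ge6\delta$, then $p(\zeta/s)\le4p(\zeta)$. If $|\zeta-1|<6\delta$, then $p(\zeta/s)\le2/|s-\zeta|$ has average at most $C/\delta$, which is at most $C'p(\zeta)$ because $|\zeta|<1-\delta$. By dominated convergence the averaged area tends to $\mathcal A(f)$.

So there is a sequence $s\to1$, nontangential, along which the upper limit of the areas is at most $\mathcal A(f)$. Write $f(s)=g_sH_+$. Since $[g_s]\to0$, we may pass to a subsequence and arrange that $g_s\to I$ almost everywhere. Replacing $f$ by $g_s^{-1}f(s\zeta)$, we may assume that $f$ is holomorphic near the closed disc and that $f(1)=H_+$.

\emph{Smoothing.} For $r<1$, the map $z^k\mapsto r^{-k}z^k$ acts holomorphically on $\Gr(H)$ \cite[\S7.6]{PS}. In the standard charts it multiplies the matrix entry from $z^k$ to $z^l$ by $r^{k-l}$, and $k>l$ for all but finitely many entries. It sends $gH_+$ to $g(z/r)H_+$ for polynomial loops, so it preserves $\Gr$ by (G2) and (G3). As $r\to1$, the image of $f$ converges to $f$ uniformly near the closed disc, and so the weighted areas converge. We may therefore assume that $\Pi-\Pi_+$ is smoothing, locally uniformly in $\zeta$.

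Near a point where $f=g_0H_+$, write $g_0^{-1}f$ as the graph of $Z$. The loop $(1+Z)I$ in the variable $z$ is holomorphic in $\zeta$. Its determinant extends holomorphically to both sides of the circle, and so equals $1$. Thus $f$ has local holomorphic lifts $g_0\cdot(1+Z)I$ to the Banach group of $H^1$ loops in $\SL_N$. Two lifts differ by a map into the connected subgroup $L^+$ of loops extending to $|z|<1$. A holomorphic principal bundle over a disc, with connected Banach structure group, is trivial \cite{Bu}. So $f=\gamma H_+$ with $\gamma$ holomorphic near the closed disc.

Multiplying on the right, make $\gamma=I$ at $x=\infty$. Then $\gamma(1,\cdot)=b_+$ and $\gamma(-1,\cdot)=gb_-$, where $g$ is unitary and the $b_\pm\in L^+$ equal $I$ at $x=\infty$. Such elements form a connected group, so each $b_\pm$ is a finite product of exponentials. Multiply the exponents by $(1\pm\zeta)/2$ and divide $\gamma$ on the right by the two resulting products. We now also have $\gamma(1,\cdot)=I$ and $\gamma(-1,\cdot)$ unitary.

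\emph{Cutting off.} On $|\zeta|=1$ put $h=\gamma^*\gamma$. It belongs to the Banach algebra $\mathfrak B=H^1(S^1_\zeta;H^1(S^1_z))$, and $\log h$ vanishes on the circles $\zeta=\pm1$ and $x=\infty$. So $h$ is a limit in $\mathfrak B$ of functions $h_n$ as in \S\ref{RH}. The Riesz projection in $\zeta$ is bounded on $\mathfrak B$. By the inverse function theorem,
\[
(\gamma^*)^{-1}h_n\gamma^{-1}=c_n^*c_n,
\]
where the $c_n$ extend holomorphically in $\zeta$, $c_n(1,\cdot)=I$, and $c_n\to I$ in $\mathfrak B$. The regular map of $h_n$ is $\gamma_nH_+$ with $\gamma_n=c_n\gamma$, and it converges uniformly to $f$.

The area density of $\gamma H_+$ is $\|(1-\Pi)\gamma_\zeta\gamma^{-1}\Pi\|^2_{\HS}$. We have $\partial_\zeta\gamma_n\to\partial_\zeta\gamma$ in the $H^1(S^1_z)$--valued Hardy space $H^2$, and $p(\pm\zeta)\,d^2\zeta$ is a Carleson measure. So the weighted areas converge.
\end{proof}

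\subsection{Passage to the limit}
By \eqref{reverse} the data of the $f_n$ have bounded energy. A subsequence converges weakly to data $(J,V)$ with $E(y>0)\le4\mathcal A(f)$. Since $J_n\to J$ almost everywhere, $A_n\rightharpoonup A$ and $B_n\rightharpoonup B$ in $L^2$.

Take $\lambda=iR$ with $R$ so large that $\varepsilon\le\varepsilon_0$ for all $n$. The solutions $\varphi_n=S_nF$ are bounded in $L^4$ and in $W^{1,4/3}_{\rm loc}$. So a subsequence converges in $L^2_{\rm loc}$ to some $\varphi$, and $q_n\varphi_n\rightharpoonup q\varphi$ in $L^{4/3}$. By \eqref{int}, $\varphi=SF$ and $Z_nF\rightharpoonup ZF$. The projections onto the $f_n(\lambda)$ converge strongly, so the graph of $Z$ lies in $f(\lambda)$, and equals it by (G1). By the identity theorem $f$ is the Weyl map of $(J,V)$. With \eqref{half}, we conclude that $E(y>0)=4\mathcal A(f)$.

Given $f$ as in 2), do this on both hemispheres. The traces on the $x$--axis satisfy $J_\pm(\cdot,0)^{-1}H_+=f(0)$. By (G1) they differ by a constant on the left, so the two halves join to give data of finite energy on $\R^2$. Hence the Weyl map is surjective. Because it is also injective, all data arise by this construction, and (a) follows.

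\section{The compact case}

We prove (c). Suppose first that the monodromy is null and the area is finite. Then the matrix entries of $\Pi$ lie in $W^{1,2}(S^2)$, and $\|\nabla\Pi\|_{\HS}\in L^2$. Holomorphy gives $\bar\partial\Pi=\Pi\bar\partial\Pi$ and $\Pi\partial\Pi=0$, so
\[
\partial\bar\partial\Pi=[\partial\Pi,\bar\partial\Pi]
\]
in distributions on the sphere. For unit vectors $v,v'$, the Laplacian of $\langle\Pi v,v'\rangle$ is thus a sum of Jacobians. Wente's inequality \cite{We} bounds the solution of $\Delta u=\{u_1,u_2\}$ with zero boundary values on a disc by $C\|\nabla u_1\|\,\|\nabla u_2\|$. It gives a modulus of continuity independent of $v$ and $v'$, so $\Pi$ is continuous in operator norm.

A local graph coordinate of $f$ is then holomorphic across the equator by Morera's theorem. It is locally bounded in Hilbert--Schmidt norm, by the mean value inequality for its derivative. So $f$ extends to $\PP^1$. Conversely, a holomorphic map on $\PP^1$ has finite area and matching boundary values.

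We now recall Anand's inverse construction \cite[\S5]{An1}. In our coordinates, a point $(x,y,t)$ is the section $\eta=\lambda(x+\kappa y+\sigma t)$ of $T\PP^1$. Take one of his bundles, with trivial determinant, and compare its trivialisation on this section with that on the fibre over a real $\lambda$. This gives a unitary $\psi(x,y,t,\lambda)$, normalised by $\psi|_{\lambda=\infty}=I$, which solves the Lax pair and tends to $I$ at spatial infinity. The solution is $J=\psi|_{\lambda=0}^{-1}$, and it has finite energy. By \S\ref{equator}, its Weyl map has boundary values
\begin{equation}\label{psi}
f(\lambda\pm i0)=\psi(\cdot,0,0,\lambda)H_+ .
\end{equation}

Let $f$ be holomorphic on $\PP^1$ with $f(\infty)=H_+$. We follow Atiyah \cite{At}. The operator $Z$ is rational in $\lambda$, vanishes at $\infty$, and has principal parts of finite rank. So the span and the intersection of all the $f(\lambda)$ are $z$--invariant and differ from $H_+$ by finite dimension. Hence $bH_+\subset f(\lambda)\subset b^{-1}H_+$ for a finite Blaschke product $b$.

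Modify the trivial bundle on $\PP^1_\lambda\times\PP^1_\omega$ by prescribing jets in $f(\lambda)$ at the zeros of $b$, and jets in $f(\bar\lambda)^\perp$ at the conjugate points. The result is a bundle framed along $\omega=\infty$, with a real structure which is positive at real points. For real $\lambda$ write $f(\lambda)=g_\lambda H_+$, with $g_\lambda$ rational and $g_\lambda(\infty)=I$. The columns of $g_\lambda$ trivialise the bundle on that fibre, and nearby fibres are trivial too.

Over $\lambda\ne0,\infty$, the substitution $\eta=\lambda\omega$ identifies our surface with the fibrewise compactification of $T\PP^1$. Extend the bundle over the two missing fibres by means of the framed fibrewise trivialisations. It is trivial on the section at infinity, and so descends to the cone as in \cite{An1}. On a real section it has degree $0$, and its twist by $\mathcal O(-1)$ has no sections: the pairing of such a section with its conjugate lies in $H^0(\mathcal O(-2))=0$, and it is positive definite on the equator. So the bundle is trivial on real sections, and is one of Anand's.

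By construction $\psi(x,0,0,\lambda)=g_\lambda(x)$. By \eqref{psi} and uniqueness of boundary values, the resulting soliton has Weyl map $f$. By injectivity, its Cauchy data are the given ones.

Conversely, one of Anand's bundles is trivial on all fibres near the equator, so the same gluing transfers it to $\PP^1\times\PP^1$. There it is trivial on $\PP^1\times\{x\}$ for every $x\in\R\cup\{\infty\}$. So $\psi(\cdot,0,0,\lambda)$ is a smooth loop, holomorphic in $\lambda$ near the equator. By \eqref{psi}, $f$ extends across the equator.

For the last assertion of (c), work in $\SU(2)\subset\SU(N)$ and take
\[
f(\lambda)=\begin{pmatrix}1&0\\ k(\lambda)z^{-1}&1\end{pmatrix}H_+,\qquad k(\lambda)=e^{i/(1-\lambda)}-1 .
\]
This map is holomorphic on $\PP^1\setminus\{1\}$, and $\alpha_f=|k'|^2/(1+|k|^2)^2$. In the coordinate $s=1/(1-\lambda)$, the area element is comparable to $e^{-2|\Im s|}d^2s$. For large $s$ the weight is comparable to $|\Im s|/|s|^2$. So the weighted area is finite and the area is infinite. This completes the proof of the Main Theorem.

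\section{Pure solutions}

We prove the Corollary. The commutator in \eqref{ward} is orthogonal to $J^{-1}J_t$, so the usual local energy identity holds, and the energy at any time is at most $E$. Fix $s>0$ and a compact interval $\Lambda\subset\R\setminus0$. Put
\[
\langle M\rangle^2=\iint_{|x|,|x'|<s}|M(x)-M(x')|^2\,dx\,dx'\le(4\pi s)^2[M]^2 .
\]
Write $f(\lambda\pm i0)=g_\pm H_+$ for the data at time $0$, and let $M_\lambda=g_+^{-1}g_-$. By \eqref{kernel} and \eqref{limit}, $\langle M^Y_\lambda\rangle\to\langle M_\lambda\rangle$ in $L^2(\Lambda)$.

The operators \eqref{L} and \eqref{Lt} define a flat unitary connection on each null plane $x+\kappa y+\sigma t=x_0$. Let $M^{Y,t}_\lambda(x_0)$ be its transport across $|y|<Y$ at time $t$. Since $\sigma^2=1+\kappa^2$, for $|x_0|<s$ the path lies in $r>t-s$. So this transport is unchanged if we replace the coefficients at time $t$ by zero outside $\{r>t-s,\ |y|<Y\}$. Apply \eqref{tail}, \eqref{limit} and their reflections to the truncated coefficients. For large $t$ we get
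\begin{equation}\label{ext}
\int_\Lambda\langle M^{Y,t}_\lambda\rangle^2\,d\lambda\le C\,E(t;\,r>t-s),
\end{equation}
with $C$ independent of $Y$ and $t$.

By flatness, $M^{Y,t}_\lambda$ differs from $M^Y_\lambda$ by the transports $W_\pm$ along the two paths $y=\pm Y$, $0\le t'\le t$, in the null plane. Fix $t$ and let $Y$ be large. The map $\lambda\mapsto x_0\mp\kappa Y-\sigma t'$ has derivative of size at least $cY$ on $\Lambda$, and its range has length at most $CY$. Changing variables and using Cauchy--Schwarz,
\[
\int_\Lambda|W_\pm-I|\,d\lambda\le CY^{-1/2}\int_0^t\bigl\|(A,B)(\cdot,\pm Y,t')\bigr\|_{L^2(dx)}\,dt' .
\]
The last integral is square integrable in $Y$, so the right side tends to $0$, for both signs, along a sequence $Y\to\infty$. Hence \eqref{ext} holds with $M_\lambda$ in place of $M^{Y,t}_\lambda$.

Now let $t\to\infty$. For a pure solution we find $\langle M_\lambda\rangle=0$ almost everywhere on $\Lambda$. Since $s$ and $\Lambda$ are arbitrary, $M_\lambda$ is constant in $x$ for almost all $\lambda$. So $f(\lambda+i0)=f(\lambda-i0)$, and the monodromy is null by (b). If the solution is analytic and satisfies \eqref{bc}, then \S\ref{equator} shows that it meets the hypotheses of Anand's theorem.

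\begin{thebibliography}{DTU}
\bibitem[An1]{An1} C. K. Anand, \emph{Ward's solitons}, Geom. Topol. 1 (1997), 9--20.
\bibitem[An2]{An2} C. K. Anand, \emph{Ward's solitons II: exact solutions}, Canad. J. Math. 50 (1998), 1119--1137.
\bibitem[At]{At} M. F. Atiyah, \emph{Instantons in two and four dimensions}, Comm. Math. Phys. 93 (1984), 437--451.
\bibitem[dB]{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.
\bibitem[BN]{BN} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO, I}, Selecta Math. 1 (1995), 197--263.
\bibitem[Bu]{Bu} L. Bungart, \emph{On analytic fiber bundles, I}, Topology 7 (1968), 55--68.
\bibitem[CG]{CG} K. Clancey and I. Gohberg, \emph{Factorization of matrix functions and singular integral operators}, Birkh\"auser, 1981.
\bibitem[DT]{DT} B. Dai and C.-L. Terng, \emph{B\"acklund transformations, Ward solitons, and unitons}, J. Differential Geom. 75 (2007), 57--108.
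\bibitem[DTU]{DTU} B. Dai, C.-L. Terng and K. Uhlenbeck, \emph{On the space-time monopole equation}, arXiv:math/0602607.
\bibitem[DP]{DP} M. Dunajski and P. Plansangkate, \emph{Topology and energy of time dependent unitons}, arXiv:hep-th/0605185.
\bibitem[FI]{FI} A. S. Fokas and T. Ioannidou, \emph{The inverse spectral theory for the Ward equation and for the $2+1$ chiral model}, arXiv:hep-th/9806035.
\bibitem[Ma]{Ma} L. J. Mason, \emph{Global anti-self-dual Yang--Mills fields in split signature and their scattering}, arXiv:math-ph/0505039.
\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.
\bibitem[SW]{SW} J. Sylvester and D. P. Winebrenner, \emph{Linear and nonlinear inverse scattering}, SIAM J. Appl. Math. 59 (1998), 669--699.
\bibitem[Ts]{Ts} Y.-J. Tsai, \emph{$SU(2)$ non-linear Fourier transform}, thesis, UCLA, 2005.
\bibitem[Vi]{Vi} J. Villarroel, \emph{The inverse problem for Ward's system}, Stud. Appl. Math. 83 (1990), 211--222.
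\bibitem[Wa]{Wa} R. S. Ward, \emph{Soliton solutions in an integrable chiral model in $2+1$ dimensions}, J. Math. Phys. 29 (1988), 386--389.
\bibitem[We]{We} H. C. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. 26 (1969), 318--344.
\bibitem[Wu]{Wu} D. Wu, \emph{The Cauchy problem of the Ward equation}, arXiv:0806.0204; \emph{The Cauchy problem of the Ward equation with mixed scattering data}, arXiv:0806.0444.
\end{thebibliography}

\end{document}
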